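\documentclass[12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\bA}{{\bf A}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\hF}{\hat{\bf F}}
\newcommand{\tU}{\tilde{\bf U}}
\newcommand{\He}{{\rm H}}
\newcommand{\Fr}{{\rm F}}

\begin{document}

\title{A Short Proof that Quantized Grassmannian Feedback Preserves the
Degrees of Freedom of Interference Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{IEEEkeywords}
MIMO interference channel, interference alignment, limited feedback, Grassmann
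manifold, degrees of freedom, Borel--Cantelli lemma.
\end{IEEEkeywords}

\begin{abstract}
Interference alignment (IA) is considered over the $K$-user constant MIMO
interference channel with $M$ transmit and $N$ receive antennas, when each
receiver reports only the quantized row space of its interfering channels.
Rezaee and Guillaud showed that, at transmit power $P$, a feedback load of
$N((K-1)M-N)\log P$ bits per receiver preserves the degrees of freedom of IA for
almost all channel realizations. We give a short and self-contained proof of
this theorem. A rank count provides a receive filter with bounded interference
leakage. Since neither this filter nor the precoder involves the direct channel,
the filtered direct channel can be treated as a standard Gaussian matrix, and the
Borel--Cantelli lemma keeps its determinant from being too small. No limit of the
alignment solutions is required. As a by-product, the result holds as
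$P\to\infty$ without passing to a subsequence, for any choice among the alignment
solutions, and with a rate loss of $O(\log\log P)$.
\end{abstract}

\section{Introduction}

In a multi-user wireless network, multiple antennas can be used to steer
interference away from the signals of interest. Interference alignment (IA)
\cite{CJ,GJ} does so by confining all the interference seen by a receiver to a
proper subspace of its signal space. The design of the precoders requires channel
state information (CSI), which in the absence of reciprocity reaches the
transmitters in quantized form. The interference caused by the quantization error
grows with the transmit power $P$, so the codebook must grow as well if the
degrees of freedom (DoF) are to be retained.

The appropriate growth rate was studied for the broadcast channel in
\cite{Jindal}, and for IA over frequency-selective channels in \cite{TB,KV}. For
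the constant MIMO interference channel (IC), Rezaee and Guillaud \cite{RG}
observed that a receiver only has to report the row space of its concatenated
interfering channels. Their main result \cite[Theorem~1]{RG} is that quantizing
this subspace with $N((K-1)M-N)\log P$ bits preserves the DoF for almost every
channel. The idea was carried over to CSI exchange on the backhaul in \cite{RGL},
and a wider family of subspace feedback schemes was developed in \cite{RRL}.

The proof in \cite{RG} has three stages. The interference leakage is first
bounded for a filter built from a QR decomposition, with the help of an imported
bound on the quantization error and of the ball volume formula of \cite{DLR}. The
achieved rate is then compared with an auxiliary interference-free rate. It
remains to show that the useful signal does not collapse. This is delicate,
because the precoders and filters change with the codebook and need not converge.
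The difficulty is addressed in \cite[Appendix~D]{RG} by extracting a convergent
subsequence of codewords, precoders and filters, and examining the rank of the
limit. The DoF is thereby obtained along that subsequence. The same argument is
invoked in \cite{RGL}.

In this article, we prove the theorem of \cite{RG} by a more direct route, whose
main features are the following:
\begin{itemize}
\item The extraction of limits is replaced by a one-parameter tail bound and the
Borel--Cantelli lemma. This also gives the limit over all $P$, with an explicit
error term.
\item The receive filter comes from a rank count and has orthonormal columns. The
leakage bound is then a single identity, and the rate can be bounded directly,
without an auxiliary rate.
\item The quantization error is bounded by comparing ordinary Euclidean volumes,
so that no result on the volume of Grassmannian balls is needed.
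\end{itemize}

The feedback scheme and the theorem are due to \cite{RG}, and the strategy of
keeping the leakage bounded goes back to \cite{Jindal,TB,KV}. Our packing argument
is a variant of the classical Hamming bound, which is used for the same purpose in
\cite{KV}. The fact that, under Gaussian fading, the law of the useful signal is
unaffected by the quality of the CSI was used by El Ayach and Heath
\cite[Lemma~1]{EH} to bound the \emph{mean} rate loss of IA with analog feedback.
The point made here is that this kind of invariance also settles the question for
almost every \emph{fixed} channel, whatever the fading density.

Section~\ref{sec:model} sets up the channel model, and Section~\ref{sec:scheme}
recalls the scheme of \cite{RG}. The leakage is bounded in
Section~\ref{sec:quant}, and the theorem is stated and proved in
Section~\ref{sec:dof}. Section~\ref{sec:conc} concludes the article.

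{\it Notation:} We write $(\cdot)^\He$ for the conjugate transpose, and
$\|\cdot\|_2$ and $\|\cdot\|_\Fr$ for the spectral and Frobenius norms. A matrix
is truncated unitary if its columns are orthonormal. The positive semi-definite
order is denoted by $\preceq$, and $\mathcal{CN}(0,1)$ is the standard circular
complex Gaussian law. A point of the Grassmann manifold $\mathcal G_{n,N}$ of
$N$-dimensional subspaces of $\mathbb C^n$ is represented by an $n\times N$
truncated unitary matrix. ``Almost all'' refers to Lebesgue measure, and
logarithms are binary.

\section{System Model}
\label{sec:model}

There are $K$ transmitter--receiver pairs, with $M$ antennas per transmitter, $N$
antennas per receiver and $d$ streams per user. Receiver $i$ observes
\begin{equation}
{\bf y}_i=\bH_{ii}\bV_i{\bf x}_i+\sum_{j\ne i}\bH_{ij}\bV_j{\bf x}_j+{\bf n}_i .
\end{equation}
The channels $\bH_{ij}\in\mathbb C^{N\times M}$ are fixed, and the precoders
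$\bV_j\in\mathbb C^{M\times d}$ are truncated unitary. The inputs ${\bf x}_j$ and
noises ${\bf n}_i$ are independent circular Gaussian vectors with covariances
$\frac Pd\bI_d$ and $\bI_N$, respectively. The rate of user $i$ for the given
channel realization is the mutual information
$R_i=\mathcal I({\bf x}_i;{\bf y}_i)$.

Let
\begin{equation}
n=(K-1)M,\qquad m=N(n-N).
\end{equation}
As in \cite{RG}, we suppose that $n\ge N$. The degenerate case $n=N$, in which
nothing is fed back, is treated at the end of the proof of
Theorem~\ref{thm:main}; until then $n>N$.

We denote by $\bH_i\in\mathbb C^{N\times n}$ the concatenation of the matrices
$\bH_{ij}$, $j\ne i$, and by $\bV_{-i}$ the block diagonal matrix formed by the
$\bV_j$, $j\neq i$, which is truncated unitary. We assume that every $\bH_i$ has
rank $N$, which excludes only a null set of channels. Feasibility of IA with $d$
DoF means that, for almost all $(\bH_1,\ldots,\bH_K)$, there are precoders and
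truncated unitary matrices $\tU_i\in\mathbb C^{N\times d}$ such that
\begin{equation}\label{eq:IA}
\tU_i^\He\bH_i\bV_{-i}={\bf 0},\qquad i=1,\ldots,K .
\end{equation}

\section{Grassmannian Feedback Scheme}
\label{sec:scheme}

Let $\bF_i\in\mathcal G_{n,N}$ represent the column space of $\bH_i^\He$, so that
$\bH_i=\bH_i\bF_i\bF_i^\He$. Subspaces are compared through the chordal distance
\begin{equation}\label{eq:dc}
d_c(\bX,\bY)=\tfrac1{\sqrt2}\,\|\bX\bX^\He-\bY\bY^\He\|_\Fr
=\|(\bI_n-\bY\bY^\He)\bX\|_\Fr .
\end{equation}
The two expressions agree since both have square $N-\|\bY^\He\bX\|_\Fr^2$. The
first one shows that $d_c$ is a metric. The codebooks are sphere packings for
this metric, in the sense used in \cite{KV}.

\begin{definition}[Maximal packing]
A finite set $\mathcal S\subset\mathcal G_{n,N}$ is a maximal packing if, for some
$\delta\in(0,\sqrt N]$, its elements are at mutual distance at least $\delta$, and
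no point of $\mathcal G_{n,N}$ is at distance more than $\delta$ from
$\mathcal S$.
\end{definition}

Maximal packings of every size exist: it suffices to choose each new codeword as
far as possible from the previous ones.

For each integer $B\ge0$, fix a maximal packing $\mathcal S_B$ with $2^B$
elements. With $B$ bits of feedback, receiver $i$ reports the codeword
$\hF_i\in\mathcal S_B$ nearest to $\bF_i$, the smallest index being used in case
of a tie. The precoders are then obtained by solving \eqref{eq:IA} with
$\hF_i^\He$ in the role of $\bH_i$:
\begin{equation}\label{eq:IAq}
\tU_i^\He\hF_i^\He\bV_{-i}={\bf 0},\qquad i=1,\ldots,K .
\end{equation}
Feasibility serves only to ensure that this step is
possible.\footnote{Truncated unitary matrices form a compact set, so the set of
$(\bH_1,\ldots,\bH_K)$ for which \eqref{eq:IA} is solvable is closed. If it has
full measure, it is therefore the whole space, and \eqref{eq:IAq} is solvable for
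every choice of codewords.} For each $B$ and each $K$-tuple of codewords, one
solution of \eqref{eq:IAq} is fixed in an arbitrary way. Note that the direct
channels $\bH_{ii}$ play no part in this construction.

\section{Quantization Error and Interference Leakage}
\label{sec:quant}

We first relate the quantization error to the number of bits, and then the
leakage to the quantization error.

\begin{lemma}\label{lem:pack}
There is a constant $c$, depending only on $n$ and $N$, such that for all $B$ and
all $\bF_i$,
\begin{equation}\label{eq:cover}
d_c^2(\bF_i,\hF_i)\le c\,2^{-B/m}.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:pack}.
\end{proof}

\begin{lemma}\label{lem:leak}
There is a truncated unitary filter $\bU_i\in\mathbb C^{N\times d}$, not depending
on $\bH_{ii}$, such that
\begin{equation}\label{eq:leak}
\|\bU_i^\He\bH_i\bV_{-i}\|_\Fr\le\|\bH_i\|_2\;d_c(\bF_i,\hF_i).
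\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:IAq}, $\hF_i^\He\bV_{-i}$ has rank at most $N-d$, hence so does
$\bH_i\hF_i\hF_i^\He\bV_{-i}$. Take for $\bU_i$ any $d$ orthonormal vectors
orthogonal to the columns of the latter matrix. Then
\begin{equation}
\bU_i^\He\bH_i\bV_{-i}
=\bU_i^\He\bH_i(\bI_n-\hF_i\hF_i^\He)\bV_{-i}
=\bU_i^\He\bH_i\bF_i\,\big[\bF_i^\He(\bI_n-\hF_i\hF_i^\He)\big]\,\bV_{-i}.
\end{equation}
The bracket has Frobenius norm $d_c(\bF_i,\hF_i)$ by \eqref{eq:dc}, while
$\bU_i$, $\bF_i$ and $\bV_{-i}$ have spectral norm~1.
\end{proof}

Let $L_i=\frac Pd\|\bU_i^\He\bH_i\bV_{-i}\|_\Fr^2$ be the interference power left
at the output of this filter.

\begin{corollary}\label{cor:leak}
If $P\ge1$ and
\begin{equation}\label{eq:bits}
B=\lfloor m\log P\rfloor=\big\lfloor N((K-1)M-N)\log P\big\rfloor,
\end{equation}
then $L_i\le 2c\,\|\bH_i\|_2^2$.
\end{corollary}
\begin{proof}
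Combine \eqref{eq:cover} and \eqref{eq:leak} with $2^{-B/m}\le 2/P$.
\end{proof}

\section{Achievable DoF}
\label{sec:dof}

We now come to the theorem of Rezaee and Guillaud, which we state with an error
term.

\begin{theorem}\label{thm:main}
Suppose that IA with $d$ DoF is feasible and that $B$ follows \eqref{eq:bits}.
Then, for almost all channel realizations and every user $i$,
\begin{equation}
\lim_{P\to\infty}\frac{R_i}{\log P}=d .
\end{equation}
More precisely, with $O(1)$ terms that may depend on the channel,
\begin{equation}\label{eq:main}
d\log P-2d\log\log P-O(1)\;\le\;R_i\;\le\;d\log P+O(1).
\end{equation}
\end{theorem}

\emph{Remark 1:} The theorem applies with probability one to any channel
distribution having a joint density. The codebooks enter only through a bound of
the form \eqref{eq:cover}, as they do in \cite{RG}, so any other family obeying
such a bound may be used.

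\emph{Remark 2:} The rate $R_i$ does not depend on the filter used to bound it.
The conclusion nevertheless also holds for the rate measured after the particular
filter of \cite{RG}; see Appendix~\ref{app:filter}.

In view of Corollary~\ref{cor:leak}, what remains is to control the filtered
direct channel $\bU_i^\He\bH_{ii}\bV_i$, whose outer factors may vary erratically
with $B$. The next lemma does so without any assumption on their behavior.

\begin{lemma}\label{lem:det}
Let $\bU^{(B)}\in\mathbb C^{N\times d}$ and $\bV^{(B)}\in\mathbb C^{M\times d}$,
$B=1,2,\ldots$, be any truncated unitary matrices. For almost all
$\bH\in\mathbb C^{N\times M}$, the matrices $\bA_B=(\bU^{(B)})^\He\bH\bV^{(B)}$
satisfy $|\det\bA_B|\ge B^{-d}$ for all sufficiently large $B$.
\end{lemma}
\begin{proof}
Gaussian and Lebesgue measure have the same null sets, so we may draw $\bH$ with
i.i.d.\ $\mathcal{CN}(0,1)$ entries. By unitary invariance, each $\bA_B$ then has
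i.i.d.\ $\mathcal{CN}(0,1)$ entries as well.

By the Gram--Schmidt process, $|\det\bA_B|=r_1\cdots r_d$, where $r_k$ is the
distance from the $k$-th column to the span of the preceding ones. Condition on
those preceding columns and pick a unit vector orthogonal to them. The component
$z$ of the $k$-th column along that vector is $\mathcal{CN}(0,1)$, and
$r_k\ge|z|$. Thus $\Pr(r_k<t)\le1-e^{-t^2}\le t^2$, and a union bound gives
\begin{equation}\label{eq:tail}
\Pr\big(|\det\bA_B|<t^d\big)\le d\,t^2,\qquad t>0 .
\end{equation}
For $t=1/B$ these probabilities are summable over $B$. The first Borel--Cantelli
lemma, which requires no independence, yields the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Revealing the interfering symbols to receiver $i$ can only increase its rate, so
$R_i\le d\log(1+\frac Pd\|\bH_{ii}\|_2^2)$. This is the upper bound in
\eqref{eq:main}.

For the lower bound, fix all channel matrices except $\bH_{ii}$. This fixes, for
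every $B$, the precoder $\bV_i$ and a filter $\bU_i$ as in Lemma~\ref{lem:leak}.
Let $\bA_B=\bU_i^\He\bH_{ii}\bV_i$. The filtered signal $\bU_i^\He{\bf y}_i$ is
the sum of $\bA_B{\bf x}_i$ and an independent Gaussian vector, whose covariance
$\bQ$ satisfies $\bI_d\preceq\bQ\preceq(1+L_i)\bI_d$. By data processing,
\begin{equation}\label{eq:rate}
R_i\ge\log\det\Big(\bI_d+\frac Pd\,\bA_B^\He\bQ^{-1}\bA_B\Big)
\ge d\log\frac{P}{d(1+L_i)}+2\log|\det\bA_B| .
\end{equation}
By Corollary~\ref{cor:leak}, the first term on the right is $d\log P-O(1)$. By
Lemma~\ref{lem:det}, for almost all $\bH_{ii}$ the second term is eventually at
least $-2d\log B=-2d\log\log P-O(1)$.

Hence \eqref{eq:main} holds for almost all $\bH_{ii}$, whatever the other
matrices. Since $R_i$ is measurable in the channel and right-continuous in $P$,
the set of channels on which \eqref{eq:main} fails is measurable, and it is null
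by Fubini's theorem.

Finally, if $n=N$, then $\mathcal G_{n,N}$ is a single point, $B=0$ for all $P$,
and $L_i=0$ by Lemma~\ref{lem:leak}. The single matrix $\bA_0$ is invertible for
almost all $\bH_{ii}$ (let $t\to0$ in \eqref{eq:tail}), and \eqref{eq:rate} again
gives the result.
\end{proof}

\emph{Remark 3:} The integrality of $B$ is used only through
$\sum B^{-2}<\infty$. If codebook sizes $2^B=P^m$ other than powers of two are
admitted, the same proof applies along any sequence of sizes with this property.
Every unbounded sequence of sizes contains such a subsequence, so the sequential
formulation of \cite[Appendix~D]{RG} is covered too, with a subsequence that does
not depend on the channel.

\section{Conclusion}
\label{sec:conc}

An elementary proof was given that quantized Grassmannian feedback preserves the
DoF of IA on the constant MIMO IC. The interfering channels are handled by a rank
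count and a volume comparison, and the direct channel by a Gaussian tail bound.
Because that bound is the same for all precoders and filters, the question of
whether the alignment solutions converge does not arise.

\appendices

\section{Proof of Lemma~\ref{lem:pack}}
\label{app:pack}

Let $\delta$ be the parameter of the maximal packing $\mathcal S_B$. Since
$d_c(\bF_i,\hF_i)\le\delta$, it is enough to bound $2^B\delta^{2m}$ by a constant.

Let $\mathcal A$ be the non-empty bounded open set of complex $N\times N$ matrices
whose singular values all lie in $(1,2)$. Complete each codeword $\bS$ to a
unitary matrix $[\bS\;\,\bS^{\rm c}]$, and put
\begin{equation}
\mathcal T_{\bS}=\big\{\bS\bA+\bS^{\rm c}\bE\;:\;\bA\in\mathcal A,\;
\bE\in\mathbb C^{(n-N)\times N},\;\|\bE\|_\Fr<\delta/2\big\}
\subset\mathbb C^{n\times N}.
\end{equation}
Multiplication by a unitary matrix preserves Lebesgue measure, and $\bE$ has $2m$
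real coordinates. Each $\mathcal T_{\bS}$ therefore has volume $c_1\delta^{2m}$,
where $c_1>0$ depends only on $n$ and $N$.

Any $\bX=\bS\bA+\bS^{\rm c}\bE\in\mathcal T_{\bS}$ satisfies
$\bX^\He\bX\succeq\bA^\He\bA\succeq\bI_N$. Its column space is represented by
$\bY=\bX(\bX^\He\bX)^{-1/2}$, and \eqref{eq:dc} gives
\begin{equation}
d_c(\bY,\bS)=\|\bE(\bX^\He\bX)^{-1/2}\|_\Fr\le\|\bE\|_\Fr<\delta/2 .
\end{equation}
By the triangle inequality, the $2^B$ sets $\mathcal T_{\bS}$ are disjoint. They
all lie in the ball $\|\bX\|_\Fr^2\le5N$, whose volume $c_2$ depends only on $n$
and $N$. Thus $2^Bc_1\delta^{2m}\le c_2$, which is \eqref{eq:cover} with
$c=(c_2/c_1)^{1/m}$. \qed

\section{The Receive Filter of \cite{RG}}
\label{app:filter}

This appendix justifies Remark~2 and is not used in the proof of
Theorem~\ref{thm:main}. Write $\bH_i^\He=\bF_i\bC_i$ and
$\varepsilon=d_c(\bF_i,\hF_i)$. The filter of \cite{RG} is
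$\bG_i=\bC_i^{-1}\bF_i^\He\hF_i\tU_i$. By \eqref{eq:IAq} and \eqref{eq:dc},
\begin{equation}
\|\bG_i^\He\bH_i\bV_{-i}\|_\Fr
=\|\tU_i^\He\hF_i^\He(\bF_i\bF_i^\He-\bI_n)\bV_{-i}\|_\Fr\le\varepsilon .
\end{equation}
For large $P$ we have $\varepsilon<1$. The singular values of $\bF_i^\He\hF_i$ are
then at least $\sqrt{1-\varepsilon^2}$ by \eqref{eq:dc}, and
$\|\bC_i\|_2=\|\bH_i\|_2$, so those of $\bG_i$ are at least
$\sqrt{1-\varepsilon^2}/\|\bH_i\|_2$. Consequently the truncated unitary filter
$\bG_i(\bG_i^\He\bG_i)^{-1/2}$ satisfies \eqref{eq:leak} up to the factor
$(1-\varepsilon^2)^{-1/2}$, which tends to~1. This filter does not depend on
$\bH_{ii}$ and gives the same mutual information as $\bG_i$. The proof of
Theorem~\ref{thm:main} therefore applies to
$\mathcal I({\bf x}_i;\bG_i^\He{\bf y}_i)$ as well.

\begin{thebibliography}{10}

\bibitem{CJ}
V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of
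the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54,
no.~8, 2008.

\bibitem{GJ}
T.~Gou and S.~A. Jafar, ``Degrees of freedom of the $K$ user $M\times N$ MIMO
interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~12, 2010.

\bibitem{Jindal}
N.~Jindal, ``MIMO broadcast channels with finite-rate feedback,'' \emph{IEEE
Trans. Inf. Theory}, vol.~52, no.~11, 2006.

\bibitem{TB}
J.~Thukral and H.~B\"olcskei, ``Interference alignment with limited feedback,'' in
\emph{Proc. IEEE ISIT}, 2009, arXiv:0905.0374.

\bibitem{KV}
R.~T. Krishnamachari and M.~K. Varanasi, ``Interference alignment under limited
feedback for MIMO interference channels,'' arXiv:0911.5509.

\bibitem{RG}
M.~Rezaee and M.~Guillaud, ``Interference alignment with quantized Grassmannian
feedback in the $K$-user constant MIMO interference channel,'' arXiv:1207.6902.

\bibitem{RGL}
M.~Rezaee, M.~Guillaud, and F.~Lindqvist, ``CSIT sharing over finite capacity
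backhaul for spatial interference alignment,'' in \emph{Proc. IEEE ISIT}, 2013,
arXiv:1302.1008.

\bibitem{RRL}
X.~Rao, L.~Ruan, and V.~K.~N. Lau, ``CSI feedback reduction for MIMO interference
alignment,'' arXiv:1306.2015.

\bibitem{DLR}
W.~Dai, Y.~Liu, and B.~Rider, ``Quantization bounds on Grassmann manifolds and
applications to MIMO communications,'' \emph{IEEE Trans. Inf. Theory}, vol.~54,
no.~3, 2008.

\bibitem{EH}
O.~El~Ayach and R.~W. Heath, Jr., ``Interference alignment with analog channel
state feedback,'' arXiv:1010.2787.

\end{thebibliography}

\end{document}
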